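\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\C}{\mathbb C}\newcommand{\p}{\partial}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1.}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{flushleft}
\LARGE\bf The converse multipotentialisation problem for linear evolution systems: currents of every order and chains of every degree
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract}: The converse problem of N.~Euler and M.~Euler asks for all evolution equations that can be potentialised, once or repeatedly, in a prescribed target. We treat linear constant-coefficient targets with any number of components, any order $p\ge2$ and a non-singular leading symbol, and we make no ansatz for the conserved currents. In $(1+1)$ dimensions a converse multipotentialisation of any degree is equivalent to one linear substitution together with one layer of quadratic potentials. These potentials can occur if and only if two dispersion branches of the target are in resonance. Every first-degree solution of order $p$ with a diagonalisable leading matrix is built from a linear system by first-order potentialisations, and for scalar equations we give the solutions explicitly. In higher dimensions all solutions are linear up to an invertible transformation, unless an eigenvalue of the leading symbol is a power of a linear form. A scalar target can be an exception only if it is $(1+1)$-dimensional in suitable coordinates.

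\tableofcontents

\section{Introduction}

A conservation law of an evolution equation defines a potential. This potential often satisfies an evolution equation of its own, and the construction can then be repeated. N.~Euler and M.~Euler \cite{EE} posed the {\it converse problem}: prescribe the last equation, the target, and find everything that leads to it. For a linear target $v_t=Lv$, their condition on the unknown equation $u_t=F$ and its current $\Phi=v_x$ reads
\begin{gather}\label{cond}
\left.D_t\Phi\right|_{u_t=F}=L\Phi .
\end{gather}
It has this form for scalar equations, for systems and in higher dimensions \cite[Propositions 1, 5, 7, 8]{EE}. In \cite{EE} the order of $\Phi$ is fixed in advance. The target $v_t=v_{xxx}$ is treated with currents of order at most two, and selected branches are followed up to the third degree. Systems and higher dimensions are treated by examples. Our aim is to remove the restrictions on the order, the degree and the number of components.

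An example from \cite{EE09,EE} shows what to expect. The Calogero--Degasperis--Ibragimov--Shabat equation
\begin{gather*}
u_t=u_{xxx}+3u^2u_{xx}+9uu_x^2+3u^4u_x
\end{gather*}
reaches $v_t=v_{xxx}$ in the two steps $y_x=u^2$ and $v_x=e^y\sqrt{y_x}$. In the variables $w=ue^y$ and $z=\frac12e^{2y}$, the system for $(u,y)$ is just $w_t=w_{xxx}$ with the quadratic potential $z_x=w^2$. Diagram 1 shows the general form of this pattern.
\begin{gather*}
\begin{array}{c}
\mbox{\bf Diagram 1: Normal form of a converse multipotentialisation}\\[2mm]
\boxed{u_t=F\ \mbox{with all intermediate potentials}}\\[1mm]
\Big\updownarrow\ \mbox{\small invertible}\\[1mm]
\boxed{w_t=\tilde Lw,\qquad z^\alpha_x=\mbox{quadratic in }w,\quad \alpha=1,\dots,k}\\[1mm]
\Big\downarrow\ {\scriptstyle v_x=Pw+h}\\[1mm]
\boxed{v_t=Lv}
\end{array}
\end{gather*}
We prove the following.
\begin{itemize}
\item In $(1+1)$ dimensions, Diagram 1 describes every converse multipotentialisation of a linear system, and indeed every finite-dimensional covering without first integrals (Proposition 1).
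\item A resonance condition on $L$ decides whether $k\ge1$ is possible (Proposition 4).
\item For systems of order $p$ with diagonalisable leading matrix, the nonlinear part of any current splits into first-order potentialisations (Proposition 5). For a scalar equation there is at most one such step (Propositions 2 and 3).
\item In higher dimensions there is no nonlinear part, apart from targets of an explicitly described exceptional form (Propositions 6 and 7).
\end{itemize}

A solution of (\ref{cond}) is a Miura-type transformation onto the target. Igonin \cite{I05} reduced the classification of such transformations for scalar translation-invariant equations to homogeneous spaces of the Wahlquist--Estabrook algebra. For systems his method gives only a sufficient condition. The translation-invariant transformations onto $v_t=v_{xxx}$ had been studied by Khabirov (see the references in \cite{I05}), so we claim no novelty for that special case. Igonin \cite{I06} also described the coverings of $v_t=v_{xxx}$ by Lie algebras built from solvable ones. Local conservation laws of scalar linear evolution equations are at most quadratic \cite{PS}. Their potential conservation laws are known for order two \cite{PKI}, and for higher orders in the case of one linear potential \cite{BP}, where potentials of quadratic laws are left open. Quotients of evolution equations by symmetry groups are studied in \cite{SS}.

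Section 2 contains the definitions, the main identity and the normal form. Scalar equations are treated in Section 3, systems in Section 4 and higher dimensions in Section 5. Section 6 states what remains open.

\section{The converse problem for linear targets}

\subsection{Definitions}

Let $x=(x_1,\dots,x_d)$, with total derivatives $D=(D_1,\dots,D_d)$. The target is
\begin{gather}\label{target}
v_t=L(D)v,\qquad v=(v_1,\dots,v_m)^T,\qquad \det L_p(\xi)\not\equiv0 .
\end{gather}
Here $L(\xi)$ is a matrix polynomial of degree $p\ge2$ with constant coefficients, and $L_p$ is its homogeneous part of degree $p$. We write $\lambda_i(\xi)$ for the eigenvalues of $L$ and $\mu_i(\xi)$ for those of $L_p$.

All functions are complex analytic. All statements are local and hold near generic points, so the domain may be shrunk finitely many times. The notation $f[u]$ means a function of $x,t,u$ and finitely many $x$-derivatives of $u$. A point transformation is an invertible map $u\mapsto f(x,t,u)$. A star denotes the formal adjoint.

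\head{Definition 1}{\it A {\bf solution} of the converse problem is an $m$-component system $u_t=F[u]$, of any order, with a column $\Phi[u]$ that satisfies (\ref{cond}), such that $x$, $t$ and all $D^\beta\Phi_i$ are functionally independent. It is {\bf regular} if $F$ has order $p$ and the principal symbol of its linearisation is diagonalisable for generic $\xi$.}

\head{Definition 2}{\it Let $d=1$. A {\bf chain} is defined in the same way, except that $\Phi$ may also depend on finitely many nonlocal variables $y$, given by compatible equations $y_x=X_1(y,[u])$, $y_t=X_2(y,[u])$. We assume that, on any open set, only constants are annihilated by both $D$ and $D_t$.}

\medskip
The last assumption is met by fixing the values of the first integrals, if there are any. A converse multipotentialisation of degree $n$ is the chain in which $y$ consists of the $n-1$ intermediate potentials. Taking $F=Lu$ and $\Phi=u$ gives the finite-dimensional coverings \cite{KV} of the target.

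\head{Definition 3}{\it A {\bf linear model} is a solution of the form
\begin{gather}\label{model}
w_t=\tilde Lw,\qquad \Phi=Pw+h,\qquad P_t+P\tilde L=LP,\qquad h_t=Lh,
\end{gather}
where $h$ and the coefficients of the differential operators $\tilde L$, $P$ depend only on $x,t$. A solution or chain is {\bf essentially linear} if it has functions $w$ that satisfy (\ref{model}), and all its variables are functions of $x,t,w$ and the $x$-derivatives of $w$.}

\subsection{The second variation of the condition}

Let $\cF$ be the field of meromorphic functions of a solution or chain. Let $\cK\subset\cF$ consist of the functions of $x,t$, and $\cC\subset\cK$ of the functions of $t$. Put $\cD=\cF[D]$. A {\it module} will be an $\cF$-vector space with commuting operators $D_i$, $D_t$ that obey the Leibniz rule. Unmarked tensor products are over $\cF$. Let $\delta$ be the exterior differential at fixed $x,t$, and let $\Omega=\cF\,\delta\cF$ be the module of 1-forms. On an operator, $\delta$ and the subscript $t$ act by differentiating the coefficients.

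The Ore domain $\cD$ lies in the skew field of formal symbols $\sum_{j\le n}a_j(\xi)$, where $a_j\in\cF(\xi)$ is homogeneous of degree $j$ and
\begin{gather*}
a\circ b=\sum_\beta\frac1{\beta!}\,\p_\xi^\beta a\;D^\beta b .
\end{gather*}
For $d=1$ this is $\cF((D^{-1}))$. We also use symbols with coefficients in a module.

Call a square matrix $A$ over $\cD$ {\it non-singular} if its rows are independent over $\cD$. Then $AR=rI$ and $R'A=r'I$ for some matrices $R,R'$ over $\cD$ and nonzero $r,r'\in\cD$. If $\Omega$ is free over $\cD$, then $E\otimes\Omega$ is torsion-free for every module $E$, as one sees from the terms of highest order in $\Omega$. Non-singular matrices therefore act injectively on columns of 1-forms and of 2-forms.

\head{Lemma 1}{\it (a) $\Omega$ is a free $\cD$-module of rank $m$.

(b) Let $d=1$. Finitely many functions $f$ that satisfy a closed system $Df=G(x,t,f)$ belong to $\cK$. In particular $\ker D=\cC$.

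(c) Let $d=1$ and let $\cN$ be a $\cK[D]$-module. Every finite-dimensional $D$-stable subspace of $\cF\otimes_{\cK}\cN$ is spanned by elements of $\cN$.}

\head{Proof}(a) For a solution, $\delta u$ is a basis. For a chain we use an argument known in control theory \cite{AMP}. The module $\Omega$ is finitely generated and of rank $m$ over the principal ideal domain $\cD$. Its torsion part $\Omega_{\rm tor}$ is finite-dimensional and $D_t$-stable. A basis column $\omega$ of $\Omega_{\rm tor}$ satisfies $D\omega=C\omega$, so $(D-C)\delta\omega=0$ in the torsion-free module $\bigwedge^2(\Omega/\Omega_{\rm tor})$. Hence $\delta\omega\equiv0$ modulo $\omega$. By the Frobenius theorem, $\Omega_{\rm tor}$ has a basis $\delta f_1,\dots,\delta f_s$. Then $Df$ and $D_tf$ are functions of $x,t,f$, and this compatible system has $s$ first integrals. Thus $s=0$.

(b) The forms $\delta f$ span a finite-dimensional $D$-stable space, which is zero by (a).

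(c) With respect to a $\cK$-basis $e_j$ of $\cN$, take a reduced echelon basis $X_i=e_i+\sum_{j>s}f_{ij}e_j$, $i\le s$, of the subspace. In $DX_i=\sum_lc_{il}X_l$, the first $s$ components show that the $c_{il}$ are affine in $f$ over $\cK$. The other components form a Riccati system for $f$, and (b) applies. \eop

Fix a basis column $\theta$ of $\Omega$. For a solution we take $\theta=\delta u$ unless stated otherwise. Define matrices $\Pi$ and $M$ over $\cD$ by $\delta\Phi=\Pi\theta$ and $D_t\theta=M\theta$. Then $\Pi$ is non-singular, and (\ref{cond}) gives
\begin{gather}\label{inter}
\Pi_t+\Pi M=L\Pi .
\end{gather}

\head{Lemma 2}{\it Let $\Pi=P\Psi$ with square matrices $P$ over $\cK[D]$ and $\Psi$ over $\cD$. If $\tilde L=P^{-1}(LP-P_t)$ is a differential operator, then $\Psi\theta=\delta w$ for some $w$ that satisfies (\ref{model}). If $\Psi$ is invertible over $\cD$, this hypothesis holds and we have essential linearity.}

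\head{Proof}From $P\,\delta(\Psi\theta)=0$ we get $\Psi\theta=\delta w$, and so $\Phi-Pw\in\cK^m$. Next, $P(D_t-\tilde L)\delta w=(D_t-L)\delta\Phi=0$, so $w_t-\tilde Lw\in\cK^m$. The matrix $D_t-\tilde L$ is non-singular over $\cK[D,D_t]$, so it has a nonzero scalar right multiple. By the Cauchy--Kovalevskaya theorem, a shift of $w$ by functions of $x,t$ therefore removes the inhomogeneous term. If $\Psi$ is invertible, then $\tilde L=(\Psi_t+\Psi M)\Psi^{-1}$ and $\theta=\Psi^{-1}\delta w$. \eop

Let $V$ be the $\cD$-module with generators $\chi=(\chi_1,\dots,\chi_m)^T$ and relations $\Pi^*\chi=0$. By (\ref{inter}), the rule $D_t\chi=-L^*\chi$ respects these relations. Define a matrix differential operator $S$, with coefficients in $V$, by
\begin{gather}\label{defS}
S\theta=-(\delta\Pi^*)\chi .
\end{gather}
The column $\chi$ plays the role of Marvan's characteristic element \cite{Mar}. The first identity below is the equation for formal conservation laws of the symmetry approach \cite{MSS}, here with coefficients in $V$.

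\head{Lemma 3}{\it We have
\begin{gather}\label{Seq}
S_t+M^*S+SM=0,\qquad S^*=S .
\end{gather}}
\head{Proof}Apply $\delta$ to the adjoint of (\ref{inter}) and let the result act on $\chi$. The term $(\delta M^*)\Pi^*\chi$ vanishes, and what remains is $(D_t+M^*)(S\theta)=0$. This is the first identity.

Next, multiply $0=\delta\delta\Phi=\delta\Pi\wedge\theta+\Pi\,\delta\theta$ by $\chi^T$ and integrate by parts. It follows that $(S\theta)^T\wedge\theta$ is a total divergence, and hence so is $((S-S^*)\theta)^T\otimes\theta$. A divergence with no derivatives on its last factor is zero. \eop

To analyse (\ref{Seq}) we use the polynomial
\begin{gather}\label{Delta}
\Delta(\xi,\kappa,\tau)=\prod_{i,j}\bigl(\tau+\lambda_i(-\xi-\kappa)+\lambda_j(\xi)\bigr).
\end{gather}
It is the determinant of the map $X\mapsto\tau X+L(-\xi-\kappa)^TX+XL(\xi)$ on matrices. Let $\Delta_0$ be its homogeneous part of highest degree in $\xi$. A related analysis of leading symbols, for local conservation laws, is in \cite{I02}.

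\head{Lemma 4}{\it (a) $\Delta_0$ does not contain $\tau$. For generic fixed $\xi$ it is a nonzero constant times a product, possibly empty, of nonconstant factors
\begin{gather}\label{factor}
\nabla\mu_i(-\xi)\cdot\kappa+c,\qquad\mbox{where }\ \mu_i(-\xi)+\mu_j(\xi)\equiv0\ \mbox{ for some }j .
\end{gather}
(b) Let $S$ be any solution of the first equation in (\ref{Seq}) with coefficients in a module $E$. The symbol $\sigma$ of $\tilde S=(\Pi^*)^{-1}S\,\Pi^{-1}$ satisfies $\Delta(\xi,D,D_t)\sigma=0$. If $S\neq0$, then for generic $\xi$ one of the factors (\ref{factor}), with $\kappa=D$, has a nonzero kernel in $E$.}

\head{Proof}(a) By Puiseux's theorem, near a generic direction $\lambda_i$ is a series of homogeneous algebraic functions of decreasing rational degrees, starting with $\mu_i$. Replace $\xi$ by $s\xi$ and let $s\to\infty$. Since $p\ge2$, a factor of (\ref{Delta}) becomes
\begin{gather*}
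\bigl[\lambda_i(-s\xi)+\lambda_j(s\xi)\bigr]-s^{p-1}\nabla\mu_i(-\xi)\cdot\kappa+o(s^{p-1}).
\end{gather*}
Here $\nabla\mu_i\ne0$ by Euler's identity and (\ref{target}). If the bracket grows faster than $s^{p-1}$, the leading coefficient is a nonzero constant. Otherwise it is, up to sign, of the form (\ref{factor}).

(b) By (\ref{inter}), $\tilde S_t+L^*\tilde S+\tilde SL=0$, that is,
\begin{gather}\label{symb}
D_t\sigma+L(-\xi-D)^T\sigma+\sigma L(\xi)=0 .
\end{gather}
Cramer's rule gives $\Delta(\xi,D,D_t)\sigma=0$. The leading term $\sigma_0$ of $\sigma$ thus satisfies $\Delta_0(\xi,D)\sigma_0=0$. Give $\xi$ a generic numerical value, at which $\sigma_0\neq0$, and use (a). \eop

Finally, put $\Gamma=-\Pi^{-1}\delta\Pi$. This is a matrix symbol whose coefficients are 1-forms. By its definition and (\ref{inter}),
\begin{gather}\label{Gamma}
\delta\Gamma=\Gamma\wedge\Gamma,\qquad \Gamma_t=\delta M+[M,\Gamma].
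\end{gather}
Both equations are preserved by the gauge change
\begin{gather}\label{gauge}
\Pi\mapsto\Pi g,\qquad M\mapsto g^{-1}Mg-g^{-1}g_t,\qquad \Gamma\mapsto g^{-1}\Gamma g-g^{-1}\delta g .
\end{gather}

\head{Lemma 5}{\it For a regular solution, the principal symbol of $M$ has the eigenvalues $\mu_i$, and $\Gamma$ has order at most zero. A regular solution that is essentially linear is a linear model up to a point transformation.}

\head{Proof}Write (\ref{inter}) as $\Pi\circ(D_t-M)=(D_t-L)\circ\Pi$ and give $D_t$ the weight $p$. The leading symbol of the Dieudonn\'e determinant is multiplicative, and it equals the determinant of the leading symbol whenever the latter is nonzero (Gaussian elimination; compare \cite{SK}). Hence the principal symbols of $M$ and $L$ have the same characteristic polynomial.

Adjoin the $\mu_i$ to $\cF(\xi)$. By (\ref{gauge}), with a symbol $g$ of order zero, we can arrange that $M=A_0+A_1+\cdots$ with $A_0={\rm diag}(\mu_i)$. Then $\delta M$ has order less than $p$. Suppose that $\Gamma$ has order $n\ge1$ and leading term $\gamma$. Degree $n+p$ of (\ref{Gamma}) shows that $\gamma$ is block diagonal with respect to the eigenspaces of $A_0$. In degree $n+p-1$, the block that belongs to $\mu$ gives
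\begin{gather*}
(\nabla\mu\cdot D)\gamma_\mu+[(A_1)_\mu,\gamma_\mu]=0 .
\end{gather*}
But $\nabla\mu\cdot D$ raises the order of every nonzero 1-form. So $\gamma=0$, a contradiction.

If the solution is essentially linear, then $\Pi=P\Psi$ with $\Psi$ invertible over $\cD$. Thus $\Gamma=-\Psi^{-1}\delta\Psi$ is a differential operator of order zero. By (\ref{Gamma}) it equals $\delta g\,g^{-1}$ with $g\in GL_m(\cF)$, and so $\delta(\Pi g)=0$. Lemma 2, applied to $\Pi=(\Pi g)g^{-1}$, gives $\delta w=g^{-1}\delta u$. Hence $w=w(x,t,u)$. \eop

\subsection{Converse multipotentialisations of arbitrary degree}

\head{Proposition 1}{\it Let $d=1$. Every chain has coordinates $x,t,z^1,\dots,z^k,w,w_x,w_{xx},\dots$ in which $w$ satisfies a linear model (\ref{model}) and
\begin{gather}\label{quad}
z^\alpha_x=Q^\alpha:=\tfrac12w^TB^\alpha w+w^Th^\alpha,\qquad z^\alpha_t=J^\alpha[w].
\end{gather}
The $B^\alpha$ are nonzero self-adjoint matrices over $\cK[D]$, and $h^\alpha\in\cK^m$. The chain is essentially linear if and only if $k=0$.}

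\head{Proof}Diagonalising $\Pi$ by elementary operations shows that $V$ and $\Omega/\cD\,\delta\Phi$ have the same finite dimension $N$. The two $\cK$-dimensions considered in Steps 1 and 2 are at most $N$ and cannot decrease when the domain shrinks. We take the domain so small that they no longer change.

\step{Step 1: the largest linear model}
Let $\Lambda$ be the set of rows $R\in\cK((D^{-1}))^m$ for which $R\Pi$ is a differential operator. It is a $\cK[D]$-module containing $\cK[D]^m$. Rows whose negative parts are independent over $\cK$ give forms $R\Pi\theta$ that are independent over $\cF$ modulo $\cD\,\delta\Phi$. So $\dim_{\cK}\Lambda/\cK[D]^m\le N$. Therefore $\Lambda$ is free of rank $m$, with basis the rows of $P^{-1}$ for some matrix $P$ over $\cK[D]$.

By (\ref{inter}), the map $R\mapsto R_t+RL$ preserves $\Lambda$. Hence $P^{-1}(LP-P_t)$ is differential. Lemma 2 gives a linear model with $\delta w=\Psi\theta$, where $\Psi=P^{-1}\Pi$. It has the following property.
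\begin{quote}
$(\ast)$ If $A$ is a matrix over $\cD$, $R$ is a matrix over $\cK((D^{-1}))$, and $AR\Psi$ is differential, then $AR$ is differential.
\end{quote}
To see this, let $\cN=\cK((D^{-1}))^m/\cK[D]^m$ and regard $\cF\otimes_{\cK}\cN$ as a subspace of $\cF((D^{-1}))^m/\cD^m$. It contains the rows of $AR$. Its elements $X$ for which $X\Psi$ is differential form a $D$-stable subspace, which embeds in the finite-dimensional space $\cD^m/\cD^m\Psi$. By Lemma 1(c) this subspace is spanned by elements $X\in\cN$. For these $XP^{-1}\in\Lambda$, so $X$ is differential and represents zero.

\step{Step 2: the coefficients of $\tilde S$}
Let $V_0\subset V$ consist of the elements annihilated by some nonzero operator in $\cK[D]$. It is stable under $\cK[D]$ and $D_t$, and $V/V_0$ has no $\cK[D]$-torsion. The map $\cF\otimes_{\cK}V_0\to V$ is injective: apply Lemma 1(c) to its kernel on each finitely generated $\cK[D]$-submodule of $V_0$. In particular $\dim_{\cK}V_0\le N$.

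For $d=1$ we have $\Delta_0=\xi^n\pi(\kappa)$ with a nonzero polynomial $\pi$, and $\pi(D)$ is injective on $V/V_0$. Reducing $\Delta(\xi,D,D_t)\sigma=0$ modulo $V_0$, we find that all coefficients of $\tilde S$ lie in $V_0$.

Put $\psi=P^*\chi$ and let $W\subset V$ be generated by the entries of $\psi$. The relations of $W$ are generated by $\Psi^*\psi=0$. Moreover
\begin{gather*}
D_t\psi=-\tilde L^*\psi,\qquad S\theta=-(\delta\Psi^*)\psi .
\end{gather*}
The symbol $B=P^*\tilde SP=(\Psi^*)^{-1}S\Psi^{-1}$ thus has its coefficients in $W_0=W\cap V_0$. By solving a compatible linear system in $x,t$, choose a $\cK$-basis $Z_1,\dots,Z_k$ of $W_0$ with $DZ_\alpha=D_tZ_\alpha=0$. Write $B=\sum Z_\alpha B^\alpha$, with $B^\alpha$ over $\cK((D^{-1}))$.

The $Z_\alpha$ are independent over $\cF$. Hence each $S^\alpha=\Psi^*B^\alpha\Psi$ is a differential operator that satisfies (\ref{Seq}). By $(\ast)$, $\Psi^*B^\alpha$ is differential. So is its adjoint $B^\alpha\Psi$, and by $(\ast)$ again so is $B^\alpha$.

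\step{Step 3: $\psi$ is affine in $w$}
For rows $a\in\cD^m$ put
\begin{gather*}
\nabla(a\psi)=(\delta a)\psi+a(B\,\delta w)\in W\otimes\Omega .
\end{gather*}
If $a=b\Psi^*$, the right side is $-bS\theta+bS\theta=0$. So $\nabla$ is well defined on $W$, and $\nabla(ae)=(\delta a)e+a\nabla e$ for $a\in\cD$, $e\in W$. Since $D\nabla Z_\alpha=0$, we have $\nabla Z_\alpha=0$. Hence $\nabla e=0$ for every entry $e$ of $\psi-Bw$.

Let $a$ be the monic operator of least order with $ae=0$. Then $(\delta a)e=0$, and minimality gives $\delta a=0$. Thus $e\in W_0$, which means that
\begin{gather}\label{psi}
\psi=\sum_\alpha Z_\alpha\psi^\alpha,\qquad \psi^\alpha=B^\alpha w+h^\alpha,\qquad \Psi^*\psi^\alpha=0,\qquad D_t\psi^\alpha=-\tilde L^*\psi^\alpha .
\end{gather}
Consequently the $Z_\alpha$ form a basis of $W$, and $k=\dim\Omega/\cD\,\delta w$. The $\psi^\alpha$ are independent over $\cC$, because a relation would give a nonzero $\cD$-linear map $W\to\cF$ that kills the generators $\psi$.

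\step{Step 4: the potentials}
The variational derivative of $Q^\alpha$ with respect to $w$ is $\psi^\alpha$. Modulo $D\Omega$ we therefore have $\delta Q^\alpha\equiv(\psi^\alpha)^T\Psi\theta\equiv0$. Write $\delta Q^\alpha=D\beta^\alpha$. Then $\beta^\alpha$ is closed, so $\beta^\alpha=\delta z^\alpha$. After adding a function of $x,t$ to $z^\alpha$ we have $Dz^\alpha=Q^\alpha$.

The variational derivative of $D_tQ^\alpha$ is $(D_t+\tilde L^*)\psi^\alpha=0$. Hence $D_tQ^\alpha=DJ^\alpha[w]$. The difference $D_tz^\alpha-J^\alpha$ lies in $\cC$ and can be absorbed in $J^\alpha$.

The classes of $\delta z^\alpha$ in $\Omega/\cD\,\delta w$ are annihilated by $D$. A shortest relation between them can thus be taken with coefficients $c_\alpha\in\cC$. It would give $\sum c_\alpha\delta Q^\alpha\in D(\cD\,\delta w)$, that is, $\sum c_\alpha\psi^\alpha=0$, which is impossible. So the $\delta z^\alpha$ and $D^j\delta w_i$ form an $\cF$-basis of $\Omega$, and we have the required coordinates.

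If $B^\alpha=0$, then $D^{-1}(h^\alpha)^T\Psi$ is differential, and $(\ast)$ gives $\psi^\alpha=h^\alpha=0$, a contradiction. Finally, $k=0$ clearly gives essential linearity. Conversely, let $\Pi=P_1\Psi_1$ with $P_1$ over $\cK[D]$ and $\Psi_1$ invertible. Then the rows of $P_1^{-1}$ lie in $\Lambda$, so $\Psi$ is invertible and $k=0$. \eop

The vector fields $Y_\alpha=\p/\p z^\alpha$ commute with each other and with $D$ and $D_t$.

\head{Lemma 6}{\it For a regular solution, the columns $\varphi_\alpha=Y_\alpha u$ depend only on $x,t,u$ and are independent over $\cC$.}

\head{Proof}The Lie derivative of $\delta\Phi=\Pi\,\delta u$ along $Y_\alpha$ shows that the linearisation of $\varphi_\alpha$ is $-\Pi^{-1}Y_\alpha(\Pi)$. This is the contraction of $\Gamma$ with $Y_\alpha$, so it has order at most zero. A field $\sum c_\alpha(t)Y_\alpha$ commutes with $D$, and hence vanishes if it kills $u$. \eop

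\section{Scalar equations in $(1+1)$ dimensions}

Let $m=d=1$. By (\ref{inter}), $M$ and $L$ have the same leading term, so every solution is regular.

\subsection{Currents of arbitrary order}

\head{Proposition 2}{\it Up to a point transformation $z=f(x,t,u)$, the solutions are the linear models and
\begin{gather}\label{scalar}
z_t=J[w],\qquad w=\sqrt{z_x},\qquad \Phi=Pw+h .
\end{gather}
Here $\tilde L,P,h$ is any linear model with $\tilde L^*=-\tilde L$, and $J$ is the quadratic form with $DJ=2w\tilde Lw$.}

\head{Proof}Equation (\ref{scalar}) implies $w_t=\tilde Lw$, so it is a solution. Conversely, if $k=0$ we apply Lemma 5. Let $k\ge1$ and choose $u$ so that $\varphi_1=1$. The $Y_\alpha$ commute, so all $\varphi_\alpha$ lie in $\cK$.

The operator $\Psi$ has order $k$ and annihilates these $k$ independent functions. Hence $\Psi=aR$ with $a\in\cF$ and a monic $R\in\cK[D]$. From $\delta w=a\,\delta(Ru)$ we get $Ru=\rho(x,t,w)$ and $a=1/\rho_w$. By (\ref{psi}), $R^*(a\psi^\alpha)=0$. Lemma 1(b) then gives $\psi^\alpha=A^\alpha\rho_w$ with $A^\alpha\in\cK$. So $\rho$ is a polynomial of degree two in $w$.

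Both $\psi^1$ and $(A^\alpha/A^1)\psi^1$ are annihilated by $D_t+\tilde L^*$. The coefficient of $D^{p-1}w$ then shows that $A^\alpha/A^1\in\cC$. Therefore $k=1$ and $R=D$.

Complete the square in $u_x=\rho$ by an affine change of $w$ and a shift of $u$. We obtain $z_x=w^2$ with $w_t=\tilde Lw+b(x,t)$. Conservation of $w^2$ forces $\tilde L^*=-\tilde L$ and $b=0$. A remaining function of $t$ in $z_t$ is absorbed in $z$. \eop

\subsection{Autonomous equations}

We now take the setting of \cite[Definition 1]{EE}, in which $F$ is free of $x,t$ and $\Phi$ is free of $t$. For odd $p$ put
\begin{gather*}
J_p[w]=\sum_{j=0}^{p-1}(-1)^j(D^jw)(D^{p-1-j}w),
\end{gather*}
and consider the following equations, with constants $c_1$, $c_2$ and $c\ne0$.

\head{Case I}\quad $u_t=J_p[w]+c_2,\qquad w=\sqrt{u_x+c_1}$.

\head{Case II}\quad $u_t=e^{-cx}J_p[w],\qquad w=e^{cx/2}\sqrt{u_x+cu}$.

\head{Proposition 3}{\it Let the target be $v_t=D^pv$. In this setting, solutions that are not essentially linear exist only for odd $p$. Up to $u\mapsto f(u)$ they are exactly Cases I and II with
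\begin{gather*}
\Phi=q(D)w+h(x),
\end{gather*}
where $q\neq0$ is a polynomial with constant coefficients and $h$ is a polynomial of degree less than $p$.}

\head{Proof}Both cases have the form (\ref{scalar}), with $z=u+c_1x-c_2t$ and $z=e^{cx}u$ respectively.

Conversely, start from (\ref{scalar}). The operator $\tilde L$ is monic and skew-adjoint, so $p$ is odd and $\tilde L$ has no $D^{p-1}$ term. In the basis $\theta=\delta z/w$ we have $2\delta w=(D+w_x/w)\theta$, so $M$ has no $D^{p-1}$ term either.

Let $X$ be $\p/\p x$ or $\p/\p t$, taken at fixed $u,u_x,\dots$. It commutes with $D$ and $D_t$. If $Xz=a(x,t,z)$, the Lie derivative of $\theta$ along $X$ is $e\theta$ with $2e=a_z-a_x/z_x$. The form $e\theta$ satisfies the same equation as $\theta$, and the coefficient of $D^{p-1}\theta$ gives $De=0$. Thus $a=2e(t)z+b(t)$ and $Xw=ew$.

Applying $X$ to $w_t=\tilde Lw$ gives $X\tilde L=e'(t)$. Both sides vanish, since the left one is skew-adjoint. So $\tilde L$ has constant coefficients, and applying $X$ to $z_t=J$ gives $b'=0$. Integrating for both choices of $X$, we find up to an additive constant
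\begin{gather*}
z=f(u)+c_1x-c_2t\qquad\mbox{or}\qquad z=e^{cx+2\nu t}f(u).
\end{gather*}
Put $\nu=0$ in the first case. As $\Phi$ is free of $t$, we have $h_t=0$ and $P=e^{-\nu t}P_0(x,D)$. Now (\ref{model}) becomes $D^ph=0$ and
\begin{gather*}
\bigl((\xi+\p_x)^p-\tilde L(\xi)+\nu\bigr)P_0(x,\xi)=0 .
\end{gather*}
The operator on the left is $p\xi^{p-1}\p_x$ plus terms of lower degree in $\xi$. By descending induction on the powers of $\xi$, $P_0$ is a polynomial in $x$. The highest power of $x$ gives $\tilde L(\xi)-\nu=\xi^p$, so $\nu=0$ because $\tilde L$ is odd. The next power shows that $P_0$ is free of $x$. \eop

\head{Remark 1}For $p=3$, Case I is
\begin{gather*}
u_t=u_{xxx}-\frac34\frac{u_{xx}^2}{u_x+c_1}+c_2 ,
\end{gather*}
which is Case I of \cite{EE} up to $u\mapsto f(u)$. That list of equations is therefore complete for $x$-independent currents of every order. Currents that depend on $x$ add exactly one family,
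\begin{gather*}
u_t=(D+c)^3u-\frac34\,\frac{\bigl((D+c)^2u\bigr)^2}{u_x+cu}.
\end{gather*}

\section{Systems in $(1+1)$ dimensions}

In this section $d=1$ and $m$ is arbitrary.

\subsection{The resonance condition}

Call the target {\it resonant} if there are constants $\kappa,\tau$ such that $\Delta(\xi,\kappa,\tau)=0$ for all $\xi$. Equivalently, $\lambda_i(-\xi-\kappa)+\lambda_j(\xi)$ is constant for some $\kappa$ and some pair of branches.

\head{Proposition 4}{\it The following are equivalent:

(i) some solution is not essentially linear;

(ii) some chain is not essentially linear;

(iii) the target is resonant.}

\head{Proof}Clearly (i) implies (ii).

Assume (ii). By Proposition 1, $T=(P^*)^{-1}B^1P^{-1}$ is a nonzero matrix over $\cK((D^{-1}))$, and its symbol satisfies (\ref{symb}). Since $\Delta_0=\xi^n\pi(\kappa)$, descending induction shows that each coefficient of $T$ is annihilated by a power of $\pi(D)$. The coefficients therefore lie in the ring $\cR$ of finite sums of terms $c(t)x^je^{\kappa x}$.

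There is a nonzero scalar $a\in\cK[D]$ for which $aT$ is differential. This condition is a homogeneous linear algebraic system over $\cR$ for the coefficients of $a$. So we may take $a\in\cR[D]$. The entries of $T$ thus lie in the quotient skew field of the Ore domain $\cR[D]$.

Order the monomials $x^je^{\kappa x}$ lexicographically by $({\rm Re}\,\kappa,{\rm Im}\,\kappa,j)$. Each nonzero element of $\cR[D]$ has a top term $x^je^{\kappa x}q(t,D)$. The top term of a product is
\begin{gather*}
x^{j_1+j_2}e^{(\kappa_1+\kappa_2)x}q_1(t,D+\kappa_2)\,q_2(t,D).
\end{gather*}
We thus have a valuation. It extends to the quotient field, where $q$ becomes rational in $D$, and $\p_t$ preserves its filtration. The top term of $T_t+L^*T+TL=0$ yields a constant $\kappa$ and a nonzero matrix $q(t,\xi)$, rational in $\xi$, with
\begin{gather*}
q_t+\mathcal Aq=0,\qquad \mathcal Aq:=L(-\xi-\kappa)^Tq+qL(\xi).
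\end{gather*}
Hence $q(t,\xi)=e^{-(t-t_0)\mathcal A}q(t_0,\xi)$ for generic $t_0$. After multiplication by a denominator of $q(t_0,\xi)$, each $q(t,\cdot)$ is entire, and so it is a polynomial of bounded degree. These polynomials span a finite-dimensional $\mathcal A$-stable space over $\C$. An eigenvector in this space, with eigenvalue $-\tau$, proves (iii).

Assume (iii). Multiplying $\Phi$ by $e^{(\kappa x+\tau t)/2}$ reduces us to $\kappa=\tau=0$. If $m=1$, then $L^*=-L$ and we take $\Phi=\sqrt{u_x}$.

Let $m\ge2$. There is a polynomial matrix $B\neq0$ with $L^*B+BL=0$. Replacing it by $B+B^*$ or by $DB$, we may assume $B^*=B$. It defines a Hermitian form over $\C(\xi)$ for the involution $f(\xi)\mapsto f(-\xi)$. Every even rational function has the form $f(\xi)f(-\xi)$, so this form can be diagonalised with entries $0$ and $1$. It therefore has an isotropic vector. Scale this vector to have coprime polynomial entries, and make it the first column of a unimodular matrix $U$.

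Put $\Phi=U(D)w$, so that $w_t=\tilde Lw$ with $\tilde L=U^{-1}LU$. Take a solution $h(t)$ of the adjoint system with $h_1\ne0$. Since $(U^*BU)_{11}=0$, the conserved density $\Phi^TB\Phi+h^Tw$ is equivalent to $aw_1+b$, where $a\neq0$ and $b$ contain neither $w_1$ nor its derivatives. Let $z$ be its potential. Then $w_1=(z_x-b)/a$, so $u=(z,w_2,\dots,w_m)$ satisfies an evolution system and gives a solution.

In both constructions the density is a total derivative in terms of $u$. Its variational derivative with respect to $\Phi$ is thus an element of $\ker\Pi^*$ that does not lie in $\cK^m$. For an essentially linear solution, however, $\ker\Pi^*=\ker P^*\subset\cK^m$. This proves (i). \eop

\head{Remark 2}If $p$ is even and no two eigenvalues of the leading matrix sum to zero, the target is not resonant. This covers all parabolic systems, including the pair of heat equations in \cite[Section 5]{EE}. Lower-order terms matter as well: $v_t=v_{5x}+v_{xx}$ is not resonant. For all these targets, every converse multipotentialisation of every degree is essentially linear.

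\subsection{Factorisation into first-order potentialisations}

Suppose that a solution, with variables $\tilde u$, has a conserved density
\begin{gather*}
R(x,t,\tilde u,\tilde u_{2,x},\dots,\tilde u_{m,x}),\qquad \p R/\p\tilde u_1\neq0 .
\end{gather*}
Replace $\tilde u_1$ by the potential $u_1$, where $u_{1,x}=R$, and keep $u_j=\tilde u_j$ for $j\geq2$. The result is again a solution. We call this step an {\it elementary potentialisation}.

\head{Proposition 5}{\it Every regular solution is obtained from a regular linear model by $k$ elementary potentialisations and by point transformations, with $k$ as in Proposition 1. All intermediate systems are regular.}

\head{Proof}For $k=0$ this is Lemma 5. Let $k\ge1$. We shall undo one elementary potentialisation.

\step{Step 1: a normalised basis}
By Lemma 5, $\Gamma=\gamma+O(D^{-1})$. By (\ref{Gamma}), $\gamma=\delta g\,g^{-1}$ with $g\in GL_m(\cF)$. From now on we use the basis $\theta=g^{-1}\delta u$. In this basis
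\begin{gather*}
\Gamma=\gamma_1D^{-1}+\cdots,\qquad M=A_0D^p+A_1D^{p-1}+\cdots,
\end{gather*}
and (\ref{Gamma}) gives $\delta A_0=0$ and $\delta A_1=[\gamma_1,A_0]$.

We may still multiply $g$ on the right by matrices over $\cK$. First we make $A_0={\rm diag}(a_1,\dots,a_m)$, where the $a_i$ are nonzero constants by Lemma 5. The block diagonal part of $A_1$ then has entries in $\cK$. We remove it by a block diagonal factor, found from a linear ordinary differential equation. Thus
\begin{gather}\label{norm}
(A_1)_{ij}=0\quad\mbox{whenever}\quad a_i=a_j .
\end{gather}

\step{Step 2: a formula for $\delta\theta$}
Put $\phi_\alpha=\theta(Y_\alpha)=g^{-1}\varphi_\alpha$. We have $\theta\equiv\sum\phi_\alpha\delta z^\alpha$ modulo $\cD\,\delta w$. So the negative part of $\Psi^{-1}$ is $\sum\phi_\alpha D^{-1}\circ(\psi^\alpha)^T$. The symbol $\Gamma=-\Psi^{-1}\delta\Psi$ equals its own negative part, and $(\delta\Psi^*)\psi^\alpha=-S^\alpha\theta$. Therefore
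\begin{gather*}
\Gamma=\sum_\alpha\phi_\alpha D^{-1}\circ(S^\alpha\theta)^T .
\end{gather*}
Since $\Psi\phi_\alpha=Y_\alpha w=0$, we can write $\Psi\circ\phi_\alpha=K_\alpha D$ with $K_\alpha$ differential. Then $\delta\Psi=-\sum K_\alpha\circ(S^\alpha\theta)^T$.

As $S^\alpha$ is self-adjoint, $(S^\alpha\theta)^T\wedge\theta=D\omega^\alpha$ for a 2-form $\omega^\alpha$. The identity $\delta(\Psi\theta)=0$ now reads $\Psi(\delta\theta-\sum\phi_\alpha\omega^\alpha)=0$. Hence
\begin{gather}\label{dtheta}
\delta\theta=\sum_\alpha\phi_\alpha\omega^\alpha .
\end{gather}

\step{Step 3: the $S^\alpha$ have order at most two}
Let $n$ be their largest order, and let $s^\alpha$ be the coefficient of $D^n$ in $S^\alpha$. Order $n+p$ of (\ref{Seq}) gives $s^\alpha_{ij}=0$ unless $(-1)^pa_i+a_j=0$. For such $i,j$, consider the $(i,j)$ entry at order $n+p-1$. The next coefficient of $S^\alpha$ cancels, and the terms with $A_1$ vanish by (\ref{norm}). What remains is $Ds^\alpha_{ij}=0$. So the $s^\alpha$ have entries in $\cC$, and $\sum\phi_\alpha\otimes s^\alpha\ne0$ by Lemma 6.

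Integration by parts gives
\begin{gather*}
\omega^\alpha=\frac12\sum_{i+j=n-1}(-1)^j(s^\alpha D^i\theta)^T\wedge D^j\theta+\mbox{terms of lower total order}.
\end{gather*}
The terms $(i,j)$ and $(j,i)$ are equal, because $(s^\alpha)^T=(-1)^ns^\alpha$. If $n\ge3$, the term $(n-2,1)$ makes the right side of (\ref{dtheta}) nonzero modulo the exterior ideal generated by $\theta_1,\dots,\theta_m$. This is impossible for $\theta=g^{-1}\delta u$. So $n\le2$. All $\omega^\alpha$ and $D\omega^\alpha$ then lie in this ideal, and therefore
\begin{gather}\label{frob}
\delta(D\theta)\equiv0\quad\mbox{modulo }\theta_1,\dots,\theta_m .
\end{gather}

\step{Step 4: the quotient system}
Let $Y=Y_1$, and renumber the $\theta_i$ so that $\theta_1(Y)\ne0$. By Lemma 6, a point transformation makes $Y=\p/\p u_1$. Then $(g^{-1})_{11}=\theta_1(Y)\neq0$. The Lie derivative of $\theta$ along $Y$ is given by the contraction of $\Gamma$ with $Y$. This is a differential operator of negative order, so it is zero.

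By (\ref{frob}), the forms $\theta_1,\dots,\theta_m,D\theta_1$ span an integrable Pfaffian system. It is $Y$-invariant, and it is spanned by $\delta u$ and $\sum_j(g^{-1})_{1j}\delta u_{j,x}$. So it has a first integral $\rho(x,t,u_2,\dots,u_m,u_x)$ with $\p\rho/\p u_{1,x}\neq0$.

Put $\tilde u=(\rho,u_2,\dots,u_m)$. The $Y$-invariant functions are exactly the functions $f[\tilde u]$. They include $D_t\tilde u$, $D_tu_1$, $w$ and $z^2,\dots,z^k$. Thus $\tilde u$ gives a solution with the same largest linear model and with $k-1$ potentials, and $u$ is an elementary potentialisation of it.

It remains to check that this solution is regular. Let $H={\rm diag}(D,1,\dots,1)$. Then $\delta\tilde u=CH\theta$, where $C$ is a symbol of order zero with leading coefficient
\begin{gather*}
\begin{pmatrix}c&*\\0&(g_{ij})_{i,j\ge2}\end{pmatrix},\qquad c\ne0 .
\end{gather*}
This matrix is invertible, as $\det(g_{ij})_{i,j\ge2}=(g^{-1})_{11}\det g$. The linearisation of the new system is $CHMH^{-1}C^{-1}+C_tC^{-1}$. The symbol $HMH^{-1}$ has order $p$. Its leading matrix is $A_0$ with the entries $(A_1)_{1j}$, $j\geq2$, added in the first row. By (\ref{norm}) this matrix is diagonalisable. Induction on $k$ completes the proof. \eop

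\head{Example}In contrast to the scalar case, one component can carry two quadratic potentials. Let $m=3$ and $w_t=w_{xxx}$, and put
\begin{gather*}
z^1_x=w_1w_3,\qquad z^2_x=w_2w_3,\qquad u=(w_1,\ w_2,\ w_1z^2-w_2z^1).
\end{gather*}
Let $W_2$ be the Wronskian of $u_1,u_2$ and $W_3$ that of $u_1,u_2,u_3$. Differentiating $u_3$ twice gives $w_3=-W_3/W_2^2$. We obtain the regular solution
\begin{gather*}
u_{1,t}=u_{1,xxx},\qquad u_{2,t}=u_{2,xxx},\qquad u_{3,t}=u_{3,xxx}-\frac{3W_3\,DW_2}{W_2^2},
\end{gather*}
with $\Phi=(u_1,u_2,-W_3/W_2^2)^T$ and $k=2$.

\head{Remark 3}Diagonalisability cannot be dropped. The system $u_{1,t}=u_{1,xx}$, $u_{2,t}=u_{2,xx}-2u_{1,xx}^2$, with $\Phi=(u_1,u_2-u_{1,x}^2)^T$, is a solution for $v_t=v_{xx}$ and has $k=0$. It is not quasilinear, so no point transformation makes it linear.

\section{Targets in higher dimensions}

We now allow any $d$.

\head{Proposition 6}{\it Suppose that there is no $n\in\C^d$ for which both $(n\cdot\xi)^p$ and $(-1)^{p+1}(n\cdot\xi)^p$ are eigenvalues of $L_p(\xi)$ for all $\xi$. Then every solution is essentially linear, and every regular solution is a linear model up to a point transformation.}

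\head{Proof}
\step{Step 1: annihilators in $V$}
Choose $R$ and a scalar $r\ne0$ with $\Pi^*R=rI$. The map $a\chi\mapsto aR$ embeds $V$ in $(\cD/\cD r)^m$. We write $\hat a$ for the principal symbol of $a$.

Let $0\ne e\in V$. Represent a nonzero component of its image by an operator $a$ of least order. Then $\hat r$ does not divide $\hat a$. If $b\in\cD$ annihilates $e$, then $\hat r$ divides $\hat b\hat a$. We conclude:
\begin{quote}
$(\ast\ast)$ The principal symbols of all operators that annihilate $e$ have a common nonconstant factor, which divides $\hat r$.
\end{quote}

\step{Step 2: $S=0$}
Suppose $S\neq0$. By Lemma 4 and $(\ast\ast)$, for each generic $\xi$ one of the linear forms $\nabla\mu_i(-\xi)\cdot\kappa$ in (\ref{factor}) divides $\hat r(\kappa)$. There are finitely many branches, and $\hat r$ has finitely many linear factors. So one of these gradients has constant direction. The corresponding $\mu_i$ is then of the form $(n\cdot\xi)^p$, and (\ref{factor}) gives $\mu_j=(-1)^{p+1}(n\cdot\xi)^p$. This contradicts the hypothesis.

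\step{Step 3: $S=0$ implies essential linearity}
Let $\mathcal I$ be the finite-dimensional $\cF$-space of rows $a$ with $a\chi=0$ whose order is at most that of $\Pi$. For $a=b\Pi^*$ we have $(\delta a)\chi=-bS\theta=0$. Hence $\mathcal I$ is stable under differentiation of the coefficients with respect to $u$ and its derivatives. Its reduced echelon basis therefore has coefficients in $\cK$. With this basis as the rows of a matrix $G$, we have
\begin{gather*}
\Pi^*=AG,\qquad G=C\,\Pi^*
\end{gather*}
for some matrices $A$, $C$ over $\cD$.

Substitute for $u$ a fixed polynomial in $x$ whose jet passes through a generic point. This respects composition and leaves $G$ unchanged. Denote the images of $\Pi,A,C$ by $P,A^0,C^0$. Then $\Pi^*=AC^0P^*$ and $P^*=A^0C\,\Pi^*$. Since $\Pi$ is non-singular, $\Pi=P\Psi$ with $\Psi$ invertible over $\cD$. Lemmas 2 and 5 finish the proof. \eop

For scalar targets we can also make use of the lower-order terms of $L$.

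\head{Proposition 7}{\it Let $m=1$. Suppose that $L(\xi)$ is not of the form $f(n\cdot\xi)+n'\cdot\xi$, with a polynomial $f$ and $n,n'\in\C^d$. Then every solution is a linear model up to a point transformation.}

\head{Proof}Every scalar solution is regular by (\ref{inter}). By Proposition 6 we may assume, after a linear change of $x$, that $L_p=\xi_1^p$. By Step 3 above it suffices to show that $S=0$. Suppose that $S\neq0$.

Let $\mathcal Q$ be the quotient skew field of $\cD'=\cF[D_2,\dots,D_d]$. Let $V'\subset V$ be the module generated by the coefficients of $S$. By Lemma 4, $V'$ contains a nonzero element annihilated by $D_1$ plus a constant. By $(\ast\ast)$, no nonzero operator in $\cD'$ annihilates this element. Thus $\mathcal Q\otimes_{\cD'}V'\neq0$. This space is finite-dimensional over $\mathcal Q$, since it lies in $\mathcal Q[D_1]/\mathcal Q[D_1]\Pi^*$.

Let $E$ be its quotient by a maximal proper $\mathcal Q$-subspace that is stable under $D_1$ and $D_t$. The image of $S$ over $E$, again written $S$, is nonzero. By Lemma 4, $\ker(D_1-c)\ne0$ in $E$ for some constant $c$. The $\mathcal Q$-span of this kernel is stable under $D_1$ and $D_t$. So $E$ has a $\mathcal Q$-basis $Z_\alpha$ with $D_1Z_\alpha=cZ_\alpha$.

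Write $D'=(D_2,\dots,D_d)$ and $\eta=(\xi_2,\dots,\xi_d)$. Give a term $(qZ_\alpha)D_1^jD'^\beta$, with $q\in\mathcal Q$, the bidegree $({\rm ord}\,q+|\beta|,\,j)$, and order bidegrees lexicographically. Represent this term by $\hat q(\zeta)\xi_1^j\eta^\beta Z_\alpha$. The top part of an operator then lies in a free module over $\cF(\zeta)[\xi_1,\eta]$.

Let the top part of $L$ be $\xi_1^a\ell(\eta)$, where $\ell$ is homogeneous of degree $b$. The hypothesis says that either $b\ge2$, or $b=1$ and $a\ge1$. By (\ref{inter}), $M$ has the same top part as $L$. Composition with $D_1$ on either side multiplies top parts by $\xi_1$. Composition with $D'$ multiplies them by $\eta$ on the right and by $\eta+\zeta$ on the left. Hence the map $X\mapsto M^*X+XM$ multiplies top parts by
\begin{gather*}
G=\xi_1^a\bigl(\ell(\eta)+(-1)^{a+b}\ell(\eta+\zeta)\bigr).
\end{gather*}
This polynomial has positive degree in $(\xi_1,\eta)$.

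Differentiate (\ref{Seq}) repeatedly with respect to $t$. By induction, $D_t^jS$ has top part $(-G)^j$ times that of $S$, since the terms in which $M$ is differentiated have smaller bidegree. The order of the differential operator $D_t^jS$ is therefore unbounded. But differentiating coefficients cannot raise the order. This contradiction shows that $S=0$. \eop

\head{Example}The second-order scalar targets of \cite[Section 6]{EE} satisfy the hypothesis of Proposition 6. All their currents, of every order, therefore have the form $\Phi=Pf(x,t,u)+h$. Proposition 7 gives the same conclusion for $v_t=v_{xxx}+v_{xy}$ and $v_t=v_{xxx}+v_{yy}$. The Schr\"odinger pair $v_{1,t}=\sum D_i^2v_1$, $v_{2,t}=-\sum D_i^2v_2$ is resonant for $d=1$, but it has only essentially linear solutions for $d\ge2$.

\head{Remark 4}The targets excluded in Proposition 7 become $v_t=f(D_1)v$ after a linear change of $x$ and a Galilean transformation. Some exception is necessary, because $\Phi=\sqrt{D_1u}$ gives a solution whenever $f$ is odd.

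\section{Concluding remarks}

For the linear targets (\ref{target}) in $(1+1)$ dimensions, raising the order of the currents or the degree of the multipotentialisation never leads beyond Diagram 1. The dispersion relation alone decides whether the quadratic layer can be present. For regular systems the converse problem reduces to the direct one, since all regular solutions are reached from linear models by first-order conserved densities. In higher dimensions, under the hypotheses of Section 5, only the linear models remain.

The results are local and concern transformations that keep $x$ and $t$ fixed. Two questions are not settled here. For $m\ge2$ and non-regular systems, we have not determined which potential systems (\ref{quad}) can be written in evolution form. For $d\ge2$, we have not classified the solutions for the exceptional targets left out by Propositions 6 and 7.

\end{document}
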